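\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{convention}{Convention}
\newtheorem{example}{Example}

\title{Polygon networks versus simplex networks: the Kapranov--Voevodsky and Edelman--Reiner conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Products of polygon maps are encoded by triangulations of cyclic polytopes, and products of simplex maps by cubical tilings of cyclic zonotopes. Kapranov and Voevodsky connected the two by a map $B(n,d)\to S(n+2,d+1)$, which has been expected since 1991 to be surjective. We prove that it is surjective if and only if $d\le 3$ or $n\le 2d+2$. The same construction shows that the two higher Stasheff--Tamari orders differ in every dimension $D\ge 5$. This disproves the conjecture of Edelman and Reiner, contrary to a proof announced in 2021. Both failures occur already for the heptagon equation.
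\end{abstract}

\section{Introduction}

\subsection{Generalities about networks of polygon and simplex maps}

Each side of the pentagon equation
\[
A^{(1)}_{12}A^{(3)}_{13}A^{(5)}_{23}=A^{(4)}_{23}A^{(2)}_{12}
\]
is a small \emph{network} of maps, and the same is true of the Yang--Baxter equation and of all higher polygon and simplex equations~\cite{DMH}. The factors in the $(D+2)$-gon equation correspond to $D$-simplices, and its two sides are the two triangulations of the cyclic polytope with $D+2$ vertices in~$\mathbb R^D$. The factors in the $d$-simplex equation correspond to $d$-cubes, and its two sides are the two cubical tilings of the cyclic zonotope with $d+1$ generators in~$\mathbb R^d$.

Longer products are described in the same way. Networks of $(D+2)$-gon maps form the set $S(N,D)$ of triangulations of the cyclic polytope with $N$ vertices. Networks of $d$-simplex maps form the set $B(n,d)$ of cubical tilings of the cyclic zonotope with $n$ generators. Applying the equation inside a network is a \emph{flip}. Flips made in one fixed direction generate the \emph{first higher Stasheff--Tamari order} on~$S(N,D)$ and the \emph{higher Bruhat order} on~$B(n,d)$, see \cite{MS,KV,W-quot}.

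The two families of equations are closely related. Solutions of polygon equations were used to build solutions of simplex equations in \cite{KS,DMH,MM}. Dimakis and Korepanov~\cite{DK} solved all odd polygon and even simplex equations together, by one construction based on Grassmannians. Here we study how the \emph{networks} of the two kinds are related. This does not depend on the choice of a solution.

\subsection{Two conjectures and what was known about them}

Kapranov and Voevodsky~\cite{KV} described a map
\begin{equation}\label{f}
f\colon\; B(n,d)\to S(n+2,d+1)
\end{equation}
and announced, without proof, that it is surjective. This would mean that every network of $(d+3)$-gon maps is the image of a network of $d$-simplex maps. For $d=1$, $f$ is the classical map from permutations to binary trees. Rambau~\cite{R} constructed an order-preserving map between these posets and left its surjectivity open. Thomas~\cite{T} showed that the two maps coincide, and proved surjectivity for $d\le2$. A different map, denoted~$g$ below, is known to be surjective \cite{RS,W-quot}. To our knowledge, the question about~$f$ has remained open for all $d\ge3$.

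The second conjecture asks when one polygon network can be turned into another by using the equation in one direction only. There is an evident necessary condition: after both triangulations are lifted to~$\mathbb R^{D+1}$, the first must lie below the second. This condition defines the \emph{second higher Stasheff--Tamari order}. Edelman and Reiner~\cite{ER} conjectured that the two orders coincide, and proved it for $D\le3$. A proof for all~$D$ was announced by Williams~\cite{W-equal}. The analogous statement for higher Bruhat orders is false, by an example of Ziegler~\cite{Z}.

\subsection{What is done in the main part of the paper}

We obtain two results.
\begin{itemize}\itemsep 0pt
\item The map~\eqref{f} is surjective \emph{exactly} when $d\le3$ or $n\le2d+2$ (Theorem~\ref{th:KV}). The first failure is a heptagon network on 13 vertices that comes from no 4-simplex network.
\item The two higher Stasheff--Tamari orders on $S(N,D)$ \emph{differ} whenever $D\ge5$ and $N\ge D+6$ (Theorem~\ref{th:ER}).
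\end{itemize}
The second result contradicts the main theorem of~\cite{W-equal}. We have not traced the step at which the argument there fails. Our basic example has only 11 vertices, and besides the proof we list all its simplices, so that it can be checked independently.

In Section~\ref{s:signs}, we describe both kinds of networks in terms of signs. In Section~\ref{s:constr}, we construct the triangulations on which both negative results rest. The two theorems are proved in Sections \ref{s:KV} and~\ref{s:ER}, and Section~\ref{s:d} contains a discussion.

\section{Networks in terms of signs}\label{s:signs}

\subsection{Triangulations of cyclic polytopes}\label{ss:cyc}

\begin{convention}
We write $[a,b]$ for an interval of integers, and $[n]=[1,n]$. The elements of a set $Z=\{z_0<z_1<\cdots\}$ have \emph{positions} $0,1,\dots$\,. The two \emph{halves} of~$Z$ are
\[
Z^+=\{z_0,z_2,\dots\},\qquad Z^-=\{z_1,z_3,\dots\}.
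\]
An element is \emph{interior} if it is neither the least nor the greatest one.
\end{convention}

Let $V$ be a finite set of integers, and choose real numbers $t_v$ increasing with $v\in V$. The cyclic polytope $C(V,D)$ is the convex hull of the points $(t_v,t_v^2,\dots,t_v^D)$. Its triangulations use only these points as vertices, and do not depend on the choice of the~$t_v$. We identify simplices with their vertex sets, and call any subset of a simplex a \emph{face}.

We need the following standard facts~\cite{R,DRS}. The \emph{circuits}, or minimal affinely dependent sets, are all the $(D+2)$-subsets $Z\subset V$. The dependence on~$Z$ is positive on one half and negative on the other. Any nonzero affine dependence is a sum of circuit dependences whose signs agree with its own. Two simplices meet in a common face if and only if no circuit has one half in the first and the other half in the second. In particular, \emph{the two halves of a circuit are never both faces of one triangulation}.

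The polytope $C(Z,D)$ of a circuit has two triangulations. The one having $Z^{\varepsilon}$ as a face consists of the simplices $Z\setminus\{v\}$, $v\in Z^{-\varepsilon}$. An \emph{increasing flip} replaces, inside a triangulation of~$C(V,D)$, the simplices corresponding to $\varepsilon=-$ by those corresponding to $\varepsilon=+$. We write $T\le_1T'$ if $T'$ is obtained from~$T$ by increasing flips.

Give vertex~$v$ the height $(-t_v)^{D+1}$, and interpolate linearly over each simplex of~$T$. This yields a function $h_T$ on~$C(V,D)$, and $T\le_2T'$ means $h_T\le h_{T'}$. The dependence on~$Z$ that is positive on~$Z^+$ takes a positive value on these heights. So an increasing flip raises $h_T$ strictly inside $C(Z,D)$ and changes nothing elsewhere, and $T\le_1T'$ implies $T\le_2T'$. For even~$D$, the more usual heights $t_v^{D+1}$ reverse both orders, which does not affect our statements.

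\subsection{Signotopes and tilings}

Let $\sigma$ assign a sign to each $r$-subset of~$V$. We say that $\sigma$ \emph{chooses} the half $Z^{\sigma(Z)}$ of~$Z$ and \emph{rejects} the other half. An $(r+1)$-subset $\Lambda$ is called a \emph{packet}, and its \emph{sign sequence} is $\sigma(\Lambda\setminus\{v\})$, with $v\in\Lambda$ increasing. If each sign sequence has at most one change of sign, $\sigma$ is a \emph{signotope of rank~$r$}. We identify $B(n,d)$ with the set of signotopes of rank $d+1$ on~$[n]$, see \cite{Z,FW}.

For an $(r-1)$-subset $X$, put
\[
S_\sigma(X)=\{\,y\in V\setminus X \;:\; y\text{ lies in the chosen half of }X\cup\{y\}\,\}.
\]
Represent a set $S\subset V$ by the point $\sum_{v\in S}(1,t_v,\dots,t_v^{r-2})$. The \emph{tile} of~$X$ is the parallelepiped with the vertices $S_\sigma(X)\cup X'$, $X'\subset X$.

We use the following known description \cite{KV,Z,T,GP}. The tiles of a signotope form a cubical tiling of the cyclic zonotope, and every cubical tiling arises from exactly one signotope. Moreover,
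\begin{equation}\label{vertex}
S\cap Z\text{ is not the rejected half of }Z
\end{equation}
for every vertex $S$ of the tiling and every $r$-subset~$Z$.

If $\tau$ has rank $D+2$, the vertex figure of the zonotope at~$\emptyset$ is $C(V,D)$. The tiles containing this vertex therefore give a triangulation
\[
g(\tau)=\{\,X\;:\;S_\tau(X)=\emptyset\,\}
\]
of~$C(V,D)$.

\begin{proposition}\label{p:face}
A set $F\subset V$ is a face of $g(\tau)$ if and only if it contains no half rejected by~$\tau$.
\end{proposition}

\begin{proof}
Every subset of a face is a vertex of the tiling, so it is not a rejected half, by~\eqref{vertex}. Conversely, let $F$ contain no rejected half. Its barycenter lies in some simplex $X\in g(\tau)$. If $F\not\subset X$, the two expressions for this point give a nonzero dependence, and hence a circuit with one half in~$F$ and the other in~$X$. One of these halves is rejected, a contradiction.
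\end{proof}

\begin{proposition}\label{p:mono}
If $\tau(Z)\le\tau'(Z)$ for all~$Z$, then $g(\tau)\le_2g(\tau')$.
\end{proposition}

\begin{proof}
Let $\mu$ and $\mu'$ be the barycentric coordinates of one point in the two triangulations. Write $\mu'-\mu$ as a sum of circuit dependences with agreeing signs. For each circuit~$Z$ that occurs, the positive part is a face of $g(\tau')$, so it is chosen by~$\tau'$. The negative part is likewise chosen by~$\tau$. Thus $\tau(Z)\ne\tau'(Z)$, whence $\tau'(Z)=+$ and the positive part is~$Z^+$. Each summand therefore takes a positive value on the heights.
\end{proof}

There are two simple ways of adding a vertex $\omega>\max V$.

\begin{proposition}\label{p:ext}
Let $\tau$ be a signotope of rank $D+2$ on~$V$.
\begin{itemize}\itemsep 0pt
\item[$\mathrm{(i)}$] Extend $\tau$ to $V\cup\{\omega\}$ by always rejecting the half that contains~$\omega$. The result $\tau^\sharp$ is a signotope, and $g(\tau^\sharp)$ consists of $g(\tau)$ and of simplices that contain~$\omega$ and do not depend on~$\tau$.
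\item[$\mathrm{(ii)}$] The formula $\tau^\uparrow(Z)=\tau(Z\setminus\{\max Z\})$ defines a signotope of rank $D+3$ on $V\cup\{\omega\}$. The link of~$\omega$ in $g(\tau^\uparrow)$ is~$g(\tau)$.
\end{itemize}
\end{proposition}

\begin{proof}
In~(i), the sign sequence of a packet containing~$\omega$ is constant, except possibly for its last term. In~(ii), each sign sequence is one for~$\tau$ with the last term repeated. The statements about~$g$ follow directly from its definition.
\end{proof}

\subsection{The Kapranov--Voevodsky map}

Let $d\ge1$, $D=d+1$ and $\sigma\in B(n,d)$. In the explicit form given by Thomas~\cite{T}, $f(\sigma)$ is the triangulation of $C([0,n+1],D)$ made of the simplices $\{x\}\cup X\cup\{z\}$, $x<X<z$, such that
\begin{equation}\label{f-def}
\bigl(S_\sigma(X)\cup\{0,n+1\}\bigr)\cap[x,z]=\{x,z\}.
\end{equation}
Here $[0,n+1]$ can of course be replaced by any interval, with $\sigma$ defined on its interior elements. We write a circuit as $(x,W,z)$, where $x$ and~$z$ are its ends.

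\begin{proposition}\label{p:crit}
The equality $f(\sigma)=T$ holds if and only if, whenever a half~$H$ of a circuit $(x,W,z)$ is a face of~$T$, the signotope $\sigma$ chooses the half $H\cap W$ of~$W$.
\end{proposition}

\begin{proof}
Put $\tilde\sigma(x,W,z)=-\sigma(W)$. The sign sequences of~$\tilde\sigma$ are those of~$-\sigma$ with both end terms repeated, so $\tilde\sigma$ is a signotope. The half of $(x,W,z)$ that it chooses meets~$W$ in the half chosen by~$\sigma$.

Consider a simplex $\{x\}\cup X\cup\{z\}$ and one more vertex~$y$. If $x<y<z$, then $y$ is in the half rejected by~$\tilde\sigma$ exactly when $y\notin S_\sigma(X)$. If $y<x$, this happens exactly when $x\in S_\sigma(X)$, and if $y>z$, exactly when $z\in S_\sigma(X)$. Comparing with~\eqref{f-def}, we get $f(\sigma)=g(\tilde\sigma)$.

By Proposition~\ref{p:face}, the condition in the statement says that every face of~$T$ is a face of~$g(\tilde\sigma)$. For two triangulations of one polytope, this means equality.
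\end{proof}

\section{Construction of triangulations}\label{s:constr}

\subsection{The signotope on which the construction is based}\label{ss:tau}

Fix an \emph{odd} number $k\ge5$. For each \emph{even} $a$ with $-k-1\le a\le0$, put
\[
J_a=[a-1,\,a+k+2].
\]
This interval has $k+4$ elements and odd ends, and it contains $-1$, $0$ and~$1$. A set is \emph{short} if it lies in some~$J_a$. Define also
\[
Q_a=\begin{cases}\{\text{odd numbers in }J_a\}\setminus\{-1\}&\text{if }a\le-4,\\
\{\text{odd numbers in }J_a\}\setminus\{1\}&\text{if }a=-2\text{ or }0.\end{cases}
\]
Give the elements of $[-k-2,k+2]$ the order of priority $0,1,3,-2$, followed by all the others in any fixed order. The \emph{leader} of a set is its element of highest priority.

For a $(k+2)$-subset $Z\subset[-k-2,k+2]$, put $\tau(Z)=+$ in the following two cases, and $\tau(Z)=-$ otherwise:
\begin{itemize}\itemsep 0pt
\item[(a)] $Z$ is short and its leader lies in~$Z^+$;
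\item[(b)] $Z^+=Q_a$ for some $a\le-2$.
\end{itemize}

The sets in~(b) are obtained from~$J_a$ by removing two of the numbers $-2,-1,0$ if $a\le-4$, or two of the numbers $0,1,2$ if $a=-2$. So they are short, and most of them also satisfy~(a). Those that do not are
\begin{equation}\label{exc}
J_a\setminus\{-2,-1\}\quad(a\le-4),\qquad J_{-2}\setminus\{1,2\},\qquad J_{-2}\setminus\{0,2\}.
\end{equation}
We call them \emph{exceptional}. Each exceptional set contains the two least and the two greatest elements of its interval.

\begin{proposition}\label{p:tau}
The function $\tau$ is a signotope of rank $k+2$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be a packet, so that $|\Lambda|=k+3$.

Suppose first that $\Lambda$ is short, $\Lambda=J_a\setminus\{u\}$. If $\Lambda$ has no exceptional subset, then removing any element below the leader gives one sign, and removing any element above the leader gives the opposite sign. Whatever sign is obtained by removing the leader itself, there is at most one change. The packets with an exceptional subset are the following ones.
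\begin{itemize}\itemsep 0pt
\item $a\le-4$ and $u\in\{-2,-1\}$. The leader~$0$ has even position. Removing $v>0$ gives~$+$ by~(a), removing $v\in\{-2,-1,0\}$ gives~$+$ by~(b), and removing $v\le-3$ gives~$-$.
\item $a=-2$ and $u\in\{0,1,2\}$. The leader is $0$ or~$1$ and has position~$3$. Removing $v<0$ gives~$+$ by~(a), removing $v\in\{0,1,2\}$ gives~$+$ by~(b), and removing $v\ge3$ gives~$-$.
\end{itemize}
In both cases there is one change of sign.

Suppose now that $\Lambda$ is not short. Removing an interior element leaves a set that is not short, and so gives~$-$. We must show that
\[
\Lambda'=\Lambda\setminus\{\max\Lambda\}\quad\text{and}\quad\Lambda''=\Lambda\setminus\{\min\Lambda\}
\]
do not both have the sign~$+$. We may assume that both are short, say $\Lambda'\subset J_a$ and $\Lambda''\subset J_b$, and then $a<b$.

Neither of them is exceptional. Indeed, if $\Lambda'$ were, then $\Lambda''$ would contain $a$ and an element greater than $a+k+2$, and would not be short. The case of~$\Lambda''$ is symmetric.

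Next, the leader of~$\Lambda$ is interior. If $0\in\Lambda$, this holds because $[0,k+2]$ and $[-k-2,0]$ are short. If $0\notin\Lambda$, the $k+1$ interior elements lie in $(J_a\cap J_b)\setminus\{0\}$, a set with at most $k+1$ elements. So they fill this set, and the leader~$1$ is among them.

Thus $\Lambda'$ and~$\Lambda''$ have the same leader, in positions differing by one, and their signs are opposite.
\end{proof}

\subsection{Triangulations $T_D$ and their faces}

Let $D\ge5$, and let $k$ be the odd number such that $D=k$ or $D=k+1$. Put $V_D=[-D-1,D+1]$, and define a signotope $\tau_D$ of rank $D+2$ on~$V_D$ by
\[
\tau_D(Z)=\begin{cases}\tau(Z)&\text{if }D=k,\\ \tau(Z\setminus\{\max Z\})&\text{if }D=k+1,\end{cases}
\]
see Proposition~\ref{p:ext}\,(ii). Then $T_D=g(\tau_D)$ is a triangulation of $C(V_D,D)$. Let $E_-$ and~$E_+$ be the sets of even numbers in $[-D-1,0]$ and in $[0,D+1]$, respectively.

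\begin{proposition}\label{p:faces}
The sets $E_-$ and $E_+$, and all the sets $Q_a$ contained in~$V_D$, are faces of~$T_D$.
\end{proposition}

\begin{proof}
All these sets have $(k+3)/2$ elements. We use Proposition~\ref{p:face} and two observations about $(k+2)$-sets~$Y$.

(A) \emph{If $Y^+$ is $E_\pm$, or is $Q_a$ with $a\le-2$, then $\tau(Y)=+$.} For $Q_a$ this is~(b). For $E_\pm$, the set $Y$ is $[0,k+1]$ or $[-k-1,0]$, and (a) applies.

(B) \emph{If $Y^-\subset Q_a$ with $-k+1\le a\le-2$, then $\tau(Y)=-$.} Such a $Q_a$ contains the two least and the two greatest odd numbers of~$J_a$, and $Y^-$ misses just one element of~$Q_a$. So the ends of~$Y^-$ are odd and differ by at least $k+1$. Hence $[\min Y,\max Y]$ contains two even numbers differing by $k+3$, and $Y$ is not short.

Let $D=k$. Then $Q_a\subset V_D$ means $-k+1\le a\le-2$, and (A) and~(B) cover everything except circuits $Z\subset V_D$ with $Z^-\subset E_\pm$. Since $Z^-$ does not contain an end of~$V_D$, it equals $E_\pm\setminus\{\pm(k+1)\}$. The leader~$0$ thus lies in~$Z^-$, and $Z$ has only one negative or only one positive element. Exceptional subsets of~$V_D$ have at least two elements of each sign. So $\tau(Z)=-$, as required.

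Let $D=k+1$. Both halves of a circuit~$Z$ now have $(k+3)/2$ elements. Let $F$ be one of our sets, and put $Y=Z\setminus\{\max Z\}$.

If $F=Z^+$, then $F=Y^+$. Also $F\ne Q_0$, because $Q_0$ contains the greatest vertex. So (A) gives $\tau_D(Z)=+$.

If $F=Z^-$, then $Y^-=F\setminus\{\max F\}$. Also $F\ne Q_{-k-1}$, because this set contains the least vertex. For all other sets~$Q_a$, (B) gives $\tau_D(Z)=-$; note here that $Q_0\setminus\{k+2\}\subset Q_{-2}$. For $F=E_+$ we have $Y=\{x\}\cup[0,k]$ with $x<0$, and the leader~$0$ has position~$1$. For $F=E_-$ we have $Y=[-k-2,-1]$, and the leader~$-2$ has the odd position~$k$. Neither of these two sets is in the list~\eqref{exc}, so again $\tau_D(Z)=-$.
\end{proof}

\begin{example}\label{x:5}
For the heptagon, $D=5$, we obtain a triangulation with the vertices $-6,\dots,6$ that contains the four tetrahedra
\[
\{-6,-4,-2,0\},\quad\{-5,-3,1,3\},\quad\{-3,-1,3,5\},\quad\{0,2,4,6\}.
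\]
\end{example}

\section{Image of the Kapranov--Voevodsky map}\label{s:KV}

\subsection{Polygon networks that come from no simplex network}

For $j=1,\dots,D$, put $I_j=[j-D-2,\,j+1]$.

\begin{proposition}\label{p:no}
Let $D\ge5$, let $V\supset V_D$ be an interval, and let $T$ be a triangulation of $C(V,D)$ containing~$T_D$. Then $T$ is not in the image of~$f$.
\end{proposition}

\begin{proof}
We first claim that there are numbers $s_j\in\{-1,1\}$, with $s_1=-1$ and $s_D=1$, such that
\[
O_j=\{\text{odd numbers in }I_j\}\setminus\{s_j\}
\]
is a face of~$T$ for every~$j$. If $D=k+1$, the odd numbers in~$I_j$ are those in some~$J_a$, with $a=-k-1$ for $j=1$ and $a=0$ for $j=D$. If $D=k$, they lie in~$J_a$, where $a=j-k-1$ for even~$j$, $a=j-k$ for odd $j<k$, and $a=-2$ for $j=k$. In each case we take for $s_j$ the odd number omitted in~$Q_a$. Then $O_j\subset Q_a\subset V_D$, and the claim follows from Proposition~\ref{p:faces}.

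Suppose that $T=f(\sigma)$, and consider the packets
\[
\Lambda_j=[j-D-1,\,j]\setminus\{0\},\qquad j=1,\dots,D.
\]
The number $s_j$ is an interior element of~$\Lambda_j$. The circuit $I_j\setminus\{0,s_j\}$ is obtained from an interval by removing two neighboring numbers, so its odd numbers, which make up~$O_j$, form a half. By Proposition~\ref{p:crit}, $\sigma$ chooses the odd numbers in $\Lambda_j\setminus\{s_j\}$. The least element of this set is $j-D-1$, so
\begin{equation}\label{mid}
\sigma(\Lambda_j\setminus\{s_j\})=\varepsilon_j,\qquad\text{where}\quad\varepsilon_j=(-1)^{D-j}.
\end{equation}

Put $W_j=\Lambda_j\setminus\{\max\Lambda_j\}$ and $W_{D+1}=[1,D]$. Then $W_{j+1}=\Lambda_j\setminus\{\min\Lambda_j\}$. So the sign sequence of~$\Lambda_j$ begins with $\sigma(W_{j+1})$, passes through~\eqref{mid}, and ends with~$\sigma(W_j)$. As it has at most one change of sign,
\[
\sigma(W_{j+1})=-\varepsilon_j\quad\Longrightarrow\quad\sigma(W_j)=\varepsilon_j=-\varepsilon_{j-1}.
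\]

The face $E_+$ is a half of the circuit $[0,D+1]$. Hence $\sigma$ chooses the even numbers in~$W_{D+1}$, that is, $\sigma(W_{D+1})=-\varepsilon_D$. By descending induction $\sigma(W_1)=\varepsilon_1$, which means that $\sigma$ chooses the \emph{odd} numbers in $W_1=[-D,-1]$. But the face $E_-$ is a half of the circuit $[-D-1,0]$, so $\sigma$ must choose the \emph{even} ones. This is a contradiction.
\end{proof}

\subsection{Polygon networks that do come from simplex networks}

Let $T$ be a triangulation of $C([0,n+1],D)$. By \emph{gaps} we mean the half-integers between $0$ and $n+1$. A set of gaps cuts $[0,n+1]$ into \emph{blocks}. The next proposition is essentially the map $S(N,D)\to B(N-1,D)$ of Thomas~\cite{T}. We prove it in the form we need.

\begin{proposition}\label{p:theta}
There is a signotope $\theta$ of rank $D+1$ on the set of gaps with the following property. If a circuit $Z$ has one vertex in each of the $D+2$ blocks cut out by~$\Gamma$, and $Z^\varepsilon$ is a face of~$T$, then $\theta(\Gamma)=\varepsilon$.
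\end{proposition}

\begin{proof}
Given at least $D+1$ gaps, collapse each block to one vertex and discard the simplices that degenerate. The result is a triangulation of the smaller cyclic polytope. Indeed, the remaining simplices cover it, as one sees by letting the parameters~$t_v$ in each block tend to a common value. They meet in common faces, since a circuit with its halves in two of them would lift to a circuit with both halves in~$T$.

For $|\Gamma|=D+1$ we get one of the two triangulations of a circuit. Let $\theta(\Gamma)$ be the sign of the half that is its face. This face lifts to a face of~$T$ with one vertex in every second block. If $\theta(\Gamma)=-\varepsilon$, the lifted face and~$Z^\varepsilon$ would be the two halves of a circuit. This proves the stated property.

Now take $D+2$ gaps. They give a triangulation $U$ with the vertices $0,\dots,D+2$. The $i$-th term $\theta_i$ of the sign sequence, $0\le i\le D+1$, is obtained by merging the vertices $i$ and $i+1$. So $\theta_i=(-1)^{i+1}$ if the complement of $\{i,i+1\}$ is a simplex of~$U$, and $\theta_i=(-1)^i$ otherwise.

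Every triangulation of $D+3$ points in~$\mathbb R^D$ is regular~\cite{L}. Up to positive factors, a Gale transform of our points is $\gamma_v=(-1)^v(1,t_v)$. Hence there is a generic vector $w=\pm(1,s)$ such that the complement of $\{i,j\}$ belongs to~$U$ exactly when $w$ lies in the cone spanned by $\gamma_i$ and~$\gamma_j$. Let $e$ be the even and $o$ the odd number among $i$ and $i+1$. Then
\[
\theta_i=\operatorname{sign}(s-t_e)\ \text{ if }w=(1,s),\qquad
\theta_i=\operatorname{sign}(t_o-s)\ \text{ if }w=-(1,s).
\]
In both cases $\theta_i$ is monotone in~$i$.
\end{proof}

\begin{proposition}\label{p:small}
If $n\le2d+2$, then $f$ is surjective.
\end{proposition}

\begin{proof}
For $n\le d$ there is nothing to prove, so let $n\ge d+1$. Take the gap $c=d+\frac32$. A circuit $(x,W,z)$ has $d+3$ vertices, so $z\ge d+2$ and $x\le n-d-1\le d+1$. Thus $x<c<z$. For a $D$-subset $W\subset[n]$, put
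\[
\Gamma(W)=\{w-\tfrac12:w\in W,\ w<c\}\cup\{c\}\cup\{w+\tfrac12:w\in W,\ w>c\}
\]
and $\sigma(W)=-\theta(\Gamma(W))$. Each sign sequence of~$\sigma$ is a subsequence of one for~$-\theta$, so $\sigma\in B(n,d)$.

Exactly one gap of~$\Gamma(W)$ lies between any two consecutive vertices of a circuit $Z=(x,W,z)$. If $Z^\varepsilon$ is a face of~$T$, Proposition~\ref{p:theta} therefore gives $\sigma(W)=-\varepsilon$. So $\sigma$ chooses $W^{-\varepsilon}=Z^\varepsilon\cap W$, and $f(\sigma)=T$ by Proposition~\ref{p:crit}.
\end{proof}

Two sets $S,S'\subset[n]$ are \emph{chord separated} if there are no four numbers $p_1<p_2<p_3<p_4$ lying alternately in $S\setminus S'$ and $S'\setminus S$. Galashin~\cite{G} proved that every family of pairwise chord separated sets is contained in the vertex set of a tiling from~$B(n,3)$.

\begin{proposition}\label{p:3}
If $d=3$, then $f$ is surjective for all~$n$.
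\end{proposition}

\begin{proof}
For each triangle $\{a<b<c\}$ that is a face of $T\in S(n+2,4)$, put
\[
S_{abc}=[n]\setminus\{v:a<v<c,\ v\ne b\}.
\]
These sets are pairwise chord separated. Indeed, suppose that $p_1<p_2<p_3<p_4$, where $p_1,p_3\in S_{a'b'c'}\setminus S_{abc}$ and $p_2,p_4\in S_{abc}\setminus S_{a'b'c'}$. Then $p_2$ lies strictly between $a$ and~$c$, so $p_2=b$. Similarly $p_3=b'$. It follows that $p_1\le a'$ and $p_4\ge c$, whence
\[
a<a'<b<b'<c<c'.
\]
The two triangles are then the halves of a circuit, which is impossible.

Choose $\sigma\in B(n,3)$ having all the $S_{abc}$ among its vertices. Let $H=\{a,b,c\}$ be a face of~$T$ and a half of a circuit $(x,W,z)$. Then $S_{abc}\cap W=H\cap W$, so $\sigma$ chooses this half by~\eqref{vertex}. It remains to apply Proposition~\ref{p:crit}.
\end{proof}

\subsection{The exact range of surjectivity}

\begin{theorem}\label{th:KV}
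The Kapranov--Voevodsky map $f\colon B(n,d)\to S(n+2,d+1)$ is surjective if and only if $d\le3$ or $n\le2d+2$.
\end{theorem}

\begin{proof}
Surjectivity holds for $d\le2$ by~\cite{T}, for $d=3$ by Proposition~\ref{p:3}, and for $n\le2d+2$ by Proposition~\ref{p:small}.

Let $d\ge4$, $n\ge2d+3$ and $D=d+1$. The triangulation $T_D$ has $2d+5$ vertices. By Proposition~\ref{p:ext}\,(i), it is contained in a triangulation with $n+2$ vertices. By Proposition~\ref{p:no}, the latter is not in the image of~$f$.
\end{proof}

\section{The two higher Stasheff--Tamari orders}\label{s:ER}

\subsection{Two heptagon networks}

In this subsection $D=k=5$ and $V=[-5,5]$. For a circuit~$Z$, the half $Z^+$ is a tetrahedron and $Z^-$ is a triangle. We call a triangle $(a,b,c)$ \emph{inner} if it equals $Z^-$ for some circuit, that is, if $a\ge-4$, $c\le4$, $b-a\ge2$ and $c-b\ge2$. An increasing flip at~$Z$ deletes the triangle~$Z^-$, deletes no other triangle, and creates none.

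Let $\rho$ be the restriction to~$V$ of the signotope $\tau$ from Subsection~\ref{ss:tau}, and put $U=g(\rho)$.

\begin{proposition}\label{p:U}
The inner triangles of~$U$ are all inner triangles $(a,b,c)$ with $a\le-3$ and $c\ge3$, together with
\begin{equation}\label{five}
(-4,-2,0),\quad(-3,0,2),\quad(-2,0,2),\quad(-2,0,3),\quad(0,2,4).
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{p:face}, an inner triangle is a face exactly when all circuits having it as~$Z^-$ have the sign~$-$. If $a\le-3$ and $c\ge3$, none of these circuits is short, so the triangle is a face.

Any other inner triangle lies in $[-4,2]$ or in $[-2,4]$. If $0$ is not one of its vertices, then $a<0<c$. It is then the half~$Z^-$ of a short circuit with the ends $a-1$ and $c+1$ and with $0\in Z^+$, so it is not a face. If $0$ is one of its vertices, only an exceptional circuit can have the sign~$+$. This excludes $(-4,0,2)$ and $(-2,0,4)$, and leaves the list~\eqref{five}.
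\end{proof}

Put $e_-=(-4,-2,0)$ and $e_+=(0,2,4)$. Define $\rho_0(Z)=-$ if $Z^-$ is $e_-$ or~$e_+$, and $\rho_0(Z)=+$ otherwise. The circuits with the sign~$-$ are those containing $[-5,0]$ or $[0,5]$. They occupy the last two or the first two places in a sign sequence, and no packet contains circuits of both kinds. So $\rho_0$ is a signotope. The only inner triangles of $U_0=g(\rho_0)$ are $e_-$ and~$e_+$.

Both triangles are faces of~$U$, so $\rho\le\rho_0$. By Proposition~\ref{p:mono},
\begin{equation}\label{le2}
U\le_2U_0.
\end{equation}

\begin{proposition}\label{p:stuck}
The relation $U\le_1U_0$ does not hold.
\end{proposition}

\begin{proof}
Suppose it does, and read the chain of flips backwards. It starts from~$U_0$ and adds the remaining inner triangles of~$U$ one at a time. Every triangulation in the chain contains $e_-$ and~$e_+$, and all its triangles are faces of~$U$. Just before the triangle~$Z^-$ is added by the flip at~$Z$, every subset of~$Z$ that does not contain~$Z^-$ is a face.

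Consider the triangles
\[
P=(-3,-1,3),\qquad P'=(-3,1,3).
\]
Both belong to~$U$ and not to~$U_0$. The triangle $P$ is added at a circuit
\[
(x,-3,-2,-1,y,3,z),\qquad x\in\{-5,-4\},\quad y\in\{0,1,2\}.
\]
The triangles $(-3,-1,1)$ and $(-3,-1,2)$ are not in~$U$, so $y=0$. If $x=-5$, the face $\{-5,-3,-1,z\}$ and the face~$e_-$ are the two halves of a circuit, which is impossible. So $x=-4$, and the inner triangle $(-4,0,3)$ is present before~$P$ is added.

This triangle is not in~$U_0$, so it was itself added at a circuit
\[
(-5,-4,u,0,u',3,z'),\qquad u\in\{-3,-2,-1\},\quad u'\in\{1,2\}.
\]
Since $(-4,0,2)$ is not in~$U$, we have $u'=1$. Since $(-2,1,3)$ and $(-1,1,3)$ are not in~$U$, we have $u=-3$. Hence $P'$ was present before $(-4,0,3)$ was added, and so $P'$ is added before~$P$.

The sets of triangles of~$U$ and of~$U_0$ are invariant under the reflection $v\mapsto-v$, which exchanges $P$ and~$P'$. The same argument therefore shows that $P$ is added before~$P'$, a contradiction.
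\end{proof}

\begin{example}\label{x:42}
Here is a check that does not use signotopes. Rename the vertices $-5,\dots,5$ as $0,1,\dots,9,\mathrm A$. Then $U$ consists of 42 simplices. Twenty-two of them are
\begin{gather*}
012345,\quad012358,\quad013458,\quad012568,\quad012678,\quad034567,\\
034578,\quad023567,\quad023578,\quad025678,\quad123458
\end{gather*}
and their images under $v\mapsto10-v$. The other twenty are
\begin{align*}
&\{0,1,c,c+1,8,9\},\ \ 2\le c\le6,&&\{1,2,c,c+1,8,9\},\ \ 3\le c\le6,\\
&\{0,1,c,c+1,9,\mathrm A\},\ \ 2\le c\le7,&&\{1,2,c,c+1,9,\mathrm A\},\ \ 3\le c\le7.
\end{align*}
An increasing flip requires an inner triangle that lies in exactly four simplices. The only such triangles are $135$ and~$579$, that is, $e_-$ and~$e_+$. Both belong to~$U_0$, so no increasing flip of~$U$ can start a chain to~$U_0$.
\end{example}

\subsection{All dimensions starting from five}

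\begin{theorem}\label{th:ER}
If $D\ge5$ and $N\ge D+6$, the orders $\le_1$ and~$\le_2$ on $S(N,D)$ are different.
\end{theorem}

\begin{proof}
Call a pair of signotopes $\rho\le\rho_0$ \emph{blocked} if $g(\rho)\le_1g(\rho_0)$ fails. By Proposition~\ref{p:mono}, a blocked pair shows that the orders differ. Proposition~\ref{p:stuck} gives such a pair for $(N,D)=(11,5)$. Both operations in Proposition~\ref{p:ext} preserve the inequality $\rho\le\rho_0$, and we show that they take blocked pairs to blocked pairs.

The operation $\uparrow$ replaces $(N,D)$ with $(N+1,D+1)$. An increasing flip at~$Z$ leaves the link of~$\omega$ unchanged if $\omega\notin Z$, and induces on it the increasing flip at $Z\setminus\{\omega\}$ otherwise. So a chain from $g(\rho^\uparrow)$ to $g(\rho_0^\uparrow)$ would give one from $g(\rho)$ to~$g(\rho_0)$.

The operation $\sharp$ replaces $(N,D)$ with $(N+1,D)$. The height functions of $g(\rho^\sharp)$ and $g(\rho_0^\sharp)$ agree outside the old polytope. Every flip in a chain between them must therefore take place inside the old polytope, and we again get a chain from $g(\rho)$ to~$g(\rho_0)$.

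These two operations lead from $(11,5)$ to every pair $(N,D)$ in the statement.
\end{proof}

\section{Discussion}\label{s:d}

Theorem~\ref{th:KV} settles the surjectivity question for all $n$ and~$d$. Every network of pentagon maps comes from a Yang--Baxter network, and every network of hexagon maps from a tetrahedron network. For the heptagon and all higher polygons, there are networks with no simplex counterpart. The obstruction is not local: Proposition~\ref{p:no} passes a sign along $D$ consecutive packets, between two circuits that share only one vertex.

Theorem~\ref{th:ER} has a direct meaning for any solution of the heptagon equation, such as the Grassmannian one of~\cite{DK}. The networks $U$ and~$U_0$ are products of 42 and 23 factors, and $U$ lies entirely below~$U_0$. Still, $U$ cannot be turned into~$U_0$ by repeatedly replacing four factors with three. The equation has to be used in the opposite direction as well. Consequences drawn from the equality of the two orders in dimensions $D\ge5$ need to be re-examined. This includes the applications to higher Auslander algebras, which use the description of the orders in~\cite{W-new}. The ``supporting'' and ``bridging'' conditions of that paper guided our search for the example, although our proofs do not use them.

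We leave open whether the two orders coincide for $D=4$, that is, for the hexagon equation. They do for $D\le3$ by~\cite{ER}, and our construction does not reach this one remaining dimension. It would also be interesting to describe the image of~$f$ intrinsically, and to find out whether the pattern in Proposition~\ref{p:no} is essentially the only obstruction.

\begin{thebibliography}{99}\itemsep 0pt

\bibitem{DRS} J.\,A. De Loera, J. Rambau, F. Santos, \emph{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.

\bibitem{DK} A. Dimakis, I. Korepanov, Grassmannian-parameterized solutions to direct-sum polygon and simplex equations, J. Math. Phys. 62 (2021), 051701.

\bibitem{DMH} A. Dimakis, F. M\"uller-Hoissen, Simplex and polygon equations, SIGMA 11 (2015), 042.

\bibitem{ER} P.\,H. Edelman, V. Reiner, The higher Stasheff--Tamari posets, Mathematika 43 (1996), 127--154.

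\bibitem{FW} S. Felsner, H. Weil, Sweeps, arrangements and signotopes, Discrete Appl. Math. 109 (2001), 67--94.

\bibitem{G} P. Galashin, Plabic graphs and zonotopal tilings, Proc. London Math. Soc. 117 (2018), 661--681.

\bibitem{GP} P. Galashin, A. Postnikov, Purity and separation for oriented matroids, Mem. Amer. Math. Soc. 289 (2023).

\bibitem{KV} M.\,M. Kapranov, V.\,A. Voevodsky, Combinatorial-geometric aspects of polycategory theory: pasting schemes and higher Bruhat orders (list of results), Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. 32 (1991), 11--27.

\bibitem{KS} R.\,M. Kashaev, S.\,M. Sergeev, On pentagon, ten-term, and tetrahedron relations, Comm. Math. Phys. 195 (1998), 309--319.

\bibitem{L} C.\,W. Lee, Regular triangulations of convex polytopes, in: Applied Geometry and Discrete Mathematics, DIMACS Ser. 4, AMS, 1991, 443--456.

\bibitem{MS} Yu.\,I. Manin, V.\,V. Schechtman, Arrangements of hyperplanes, higher braid groups and higher Bruhat orders, Adv. Stud. Pure Math. 17 (1989), 289--308.

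\bibitem{MM} S.\,M. Mihalache, T. Mochida, Constructing solutions of simplex equations from polygon equations, SIGMA (2026), 082, arXiv:2510.12905.

\bibitem{R} J. Rambau, Triangulations of cyclic polytopes and higher Bruhat orders, Mathematika 44 (1997), 162--194.

\bibitem{RS} J. Rambau, F. Santos, The generalized Baues problem for cyclic polytopes I, European J. Combin. 21 (2000), 65--83.

\bibitem{T} H. Thomas, Maps between higher Bruhat orders and higher Stasheff--Tamari posets, Proceedings of FPSAC 2003, Link\"oping.

\bibitem{W-equal} N.\,J. Williams, The two higher Stasheff--Tamari orders are equal, arXiv:2106.01050.

\bibitem{W-new} N.\,J. Williams, New interpretations of the higher Stasheff--Tamari orders, Adv. Math. 407 (2022), 108552.

\bibitem{W-quot} N.\,J. Williams, The first higher Stasheff--Tamari orders are quotients of the higher Bruhat orders, Electron. J. Combin. 30 (2023), P1.29.

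\bibitem{Z} G.\,M. Ziegler, Higher Bruhat orders and cyclic hyperplane arrangements, Topology 32 (1993), 259--279.

\end{thebibliography}

\end{document}
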